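# An elementary proof of the stability of $\mathbb HP^n$ and $\mathbb OP^2$ and the instability of the other quaternionic Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semmelmann and Weingart proved that the Cayley plane and the quaternionic projective spaces are stable for the Einstein–Hilbert functional, and that all other quaternionic Grassmannians are unstable. We give a short proof of the whole theorem without harmonic analysis or representation theory. Stability follows from one integration by parts and an observation about the extreme eigenvalues of a symmetric matrix. For instability we write down a destabilizing tensor and check it by matrix multiplication.

## 1. Introduction

Let $(M^m,g)$ be a closed Einstein manifold with $\mathrm{Ric}=\lambda g$. We identify symmetric 2-tensors with symmetric endomorphisms. We write $(e_i)$ for an orthonormal frame, $\nabla_i=\nabla_{e_i}$, and $\|\cdot\|$ for the $L^2$ norm. The curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put
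$$
J_XY=R(Y,X)X,\qquad (\mathring Rh)(X,Y)=\sum_i h(R(e_i,X)Y,e_i),\qquad \operatorname{div}h=\sum_i(\nabla_ih)e_i .
$$
Then $(\mathring Rh)(X,X)=\operatorname{tr}(hJ_X)$ and $\operatorname{tr}\mathring Rh=\lambda\operatorname{tr}h$.

A symmetric 2-tensor $h$ is called *TT* if $\operatorname{tr}h=0$ and $\operatorname{div}h=0$. On TT tensors, the second variation of the Einstein–Hilbert functional is $-\frac12\int\langle\Delta_Eh,h\rangle$, where
$$
\Delta_E=\nabla^*\nabla-2\mathring R
$$
[1, Theorem 4.60]. Following Koiso, $g$ is *stable* if $\int\langle\Delta_Eh,h\rangle>0$ for every nonzero TT tensor $h$. It is *unstable* if this integral is negative for some TT tensor. Both properties are unchanged by scaling $g$.

**Theorem.**

1. *Let $M$ be $\mathbb HP^n$ with $n\ge1$, or $\mathbb OP^2=F_4/\mathrm{Spin}(9)$. Scale its symmetric metric to have maximal sectional curvature $4$. Then every TT tensor satisfies $\int\langle\Delta_Eh,h\rangle\ge8\|h\|^2$. In particular $M$ is stable.*
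2. *Let $M=\mathrm{Gr}_r\mathbb H^{r+s}=\mathrm{Sp}(r+s)/(\mathrm{Sp}(r)\times\mathrm{Sp}(s))$ with $r,s\ge2$, and scale its symmetric metric as in Section 4. Then there is a nonzero TT tensor with $\Delta_Eh=-8h$. In particular $M$ is unstable.*

The Grassmannians with $r=1$ or $s=1$ are the spaces $\mathbb HP^n$. So this contains the full main theorem of Semmelmann and Weingart [16, Theorem 1.1].

### Previous proofs

Koiso [10] decided stability for most compact irreducible symmetric spaces, including $\mathbb HP^n$ for $n\ne2$. The cases $\mathbb HP^2$, $\mathbb OP^2$ and $\mathrm{Gr}_r\mathbb H^{r+s}$ with $r,s\ge2$ were settled in [16].

The proof in [16] identifies the Lichnerowicz Laplacian with a Casimir operator and classifies the representations with small Casimir eigenvalue. It then applies Frobenius reciprocity and branching rules. Finally it computes the divergence on the remaining representations, using the Albert algebra for $\mathbb OP^2$.

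Two later works offer alternatives for parts of this argument.

- Schwahn [13, §4] gives a formula for the multiplicity of a representation in the TT tensors. It can replace the divergence computation by a count. The Casimir classification and the branching rules are still needed.
- Homma and Semmelmann [7] study positive quaternion-Kähler manifolds through Weitzenböck formulas for generalized gradients. Together with known spectral and index computations, this reproves the stability results for Wolf spaces, which include $\mathbb HP^n$. The Cayley plane and the Grassmannians with $r,s\ge2$ are not quaternion-Kähler.

### What is new

The contribution is the proof. It uses no Casimir eigenvalues, Frobenius reciprocity, branching rules or previously computed Laplace spectra, and it involves no octonion multiplication.

Koiso's classical Bochner criterion [9] gives stability when $\mathring R<\lambda/2$ on trace-free tensors. It fails for both planes. The largest eigenvalue of $\mathring R$ is $8=\lambda/2$ on $\mathbb HP^2$, and it is $20>18=\lambda/2$ on $\mathbb OP^2$. The new step shows that, on the relevant eigenbundle of $\mathring R$, the cross term in the Bochner formula is pointwise nonnegative for divergence-free sections. Its integral, however, must be negative. One argument then covers $\mathbb OP^2$ and all $\mathbb HP^n$, and gives the uniform bound $8$.

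In part 2 we cancel the divergences of two tensors against each other. This is the mechanism behind the dimension count in [16]. Our explicit tensors are quaternionic analogues of the infinitesimal Einstein deformations of complex Grassmannians described in [6, 14].

## 2. Standard facts used

Apart from the Ricci identity and integration by parts, we use three classical facts.

**(A) Eigentensors.** *On a closed Einstein manifold, every TT tensor is an $L^2$-orthogonal sum of TT eigentensors of $\Delta_E$.*

Indeed, $\Delta_E$ is elliptic and self-adjoint. Trace and divergence intertwine the Lichnerowicz Laplacian $\Delta_E+2\lambda$ with the Hodge Laplacian ([11]; see also [15, §2.5]). Hence they intertwine the spectral projections, and each spectral component of a TT tensor is TT.

**(B) Jacobi operators of projective spaces** ([3]; see also [4, §1]). Let $M=\mathbb HP^n$ and $d=4$, or let $M=\mathbb OP^2$, $n=2$ and $d=8$. Thus $m=nd$. Scale the metric as in the Theorem.

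*Every nonzero tangent vector $X$ lies in a $d$-dimensional subspace $L(X)$, the tangent space of the projective line in the direction $X$. We have $L(Y)=L(X)$ for all nonzero $Y\in L(X)$. For a unit vector $X$,*
$$
J_X=0\ \text{ on }\mathbb RX,\qquad J_X=4\ \text{ on }L(X)\cap X^\perp,\qquad J_X=1\ \text{ on }L(X)^\perp .
$$
This is all we use about $\mathbb OP^2$, besides compactness and $\nabla R=0$.

**(C) Calculus on a symmetric space** [8, Chapters X and XI]. Let $G/K$ be a Riemannian symmetric space, with $\mathfrak g=\mathfrak k\oplus\mathfrak m$.

*Tensor fields on $G/K$ correspond to $K$-equivariant functions $T$ on $G$ with values in the tensors over $\mathfrak m$. The covariant derivative in the direction $X\in\mathfrak m$ corresponds to*
$$
(\partial_XT)(\gamma)=\tfrac{d}{dt}\big|_{t=0}\,T(\gamma\exp tX).
$$
*The curvature is $R(X,Y)Z=-[[X,Y],Z]$.*

## 3. Stability of the projective spaces

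We begin with the classical identity behind Koiso's criterion.

**Lemma 1.** *Let $h$ be a TT tensor on a closed Einstein manifold, and put*
$$
\sigma=\sum_{i,j}\langle(\nabla_ih)e_j,(\nabla_jh)e_i\rangle .
$$
*Then*
$$
\int\sigma=\int\langle\mathring Rh-\lambda h,h\rangle\qquad\text{and}\qquad|\nabla h|^2+2\sigma\ge0 .
$$

*Proof.* The Ricci identity and $\operatorname{div}h=0$ give
$$
\sum_i(\nabla^2_{e_i,X}h)e_i=\sum_i\big(R(e_i,X)he_i-hR(e_i,X)e_i\big)=-(\mathring Rh)X+\lambda hX .
$$
Integration by parts gives $\int\sigma=-\int\sum_{i,j}\langle he_j,(\nabla^2_{e_i,e_j}h)e_i\rangle$, and the identity follows.

For the inequality, put $T_{ijk}=(\nabla_ih)(e_j,e_k)$. Since $T_{ijk}=T_{ikj}$,
$$
0\le\sum_{i,j,k}(T_{ijk}+T_{jki}+T_{kij})^2=3\big(|\nabla h|^2+2\sigma\big).\qquad\square
$$

Now let $M$ be as in (B). Taking the trace of $J_X$ gives
$$
\lambda=4(d-1)+(m-d)=m+3d-4. \tag{1}
$$
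Write $\operatorname{tr}_Lh$ for the trace of the bilinear form $h$ restricted to a subspace $L$. For trace-free $h$ and a unit vector $X$, (B) gives
$$
(\mathring Rh)(X,X)=4\big(\operatorname{tr}_{L(X)}h-h(X,X)\big)+\operatorname{tr}_{L(X)^\perp}h=3\operatorname{tr}_{L(X)}h-4h(X,X).
$$
(This description of $\mathring R$ is known; compare [2] and [12, §4].) Define
$$
P=\frac{\mathring R+4}{3d}.
$$
This is a parallel endomorphism of the bundle of trace-free symmetric 2-tensors, and
$$
(Ph)(X,X)=\frac1d\operatorname{tr}_{L(X)}h\qquad\text{for }|X|=1. \tag{2}
$$
So $P$ replaces the quadratic form $h$ by its average over the unit sphere of each $L(X)$. Averaging twice is the same as averaging once. Therefore
$$
P^2=P,\qquad\Delta_E=\nabla^*\nabla+8-6dP. \tag{3}
$$

**Lemma 2.** *Suppose $n\le2$. Let $k,k'$ be trace-free symmetric endomorphisms of a tangent space, with $Pk=k$ and $Pk'=k'$. Then*
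$$
kk'+k'k=\frac2m\langle k,k'\rangle\,\mathrm{Id}.
$$

*Proof.* By polarization it suffices to show that $k^2=\frac1m|k|^2\,\mathrm{Id}$. We may assume $k\neq0$. Let $\alpha>0>\beta$ be the largest and smallest eigenvalues of $k$, and let $X$ be a unit eigenvector for $\alpha$.

By (2), $k(Y,Y)=\alpha$ for every unit vector $Y\in L(X)$. A unit vector at which the quadratic form attains its maximum is an eigenvector. So the $\alpha$-eigenspace contains $L(X)$ and has dimension at least $d$. In the same way, the $\beta$-eigenspace has dimension at least $d$.

Since $m\le2d$, both eigenspaces have dimension exactly $d$, and together they span the tangent space. Now $\operatorname{tr}k=0$ gives $\beta=-\alpha$. Hence $k^2=\alpha^2\,\mathrm{Id}=\frac1m|k|^2\,\mathrm{Id}$. $\square$

On $\mathbb OP^2$, Lemma 2 recovers the familiar Clifford relations of a $\mathrm{Spin}(9)$-structure [5].

**Proof of part 1 of the Theorem.** By (A), it suffices to rule out a TT tensor $h\ne0$ with $\Delta_Eh=\mu h$ and $\mu<8$. Suppose there is one.

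*Step 1: $Ph=h$.* Since $P$ is parallel, (3) shows that it commutes with $\Delta_E$. So $w=h-Ph$ satisfies $\Delta_Ew=\mu w$ and $Pw=0$. By (3), $\|\nabla w\|^2=(\mu-8)\|w\|^2$, which forces $w=0$.

Thus $\mathring Rh=(3d-4)h$. Lemma 1 and (1) now give
$$
\int\sigma=-m\|h\|^2<0. \tag{4}
$$

*Step 2: $n\le2$.* By (4), the inequality in Lemma 1, and (3),
$$
2m\|h\|^2\le\|\nabla h\|^2=(\mu-8+6d)\|h\|^2<6d\|h\|^2 .
$$
Hence $m<3d$, that is, $n\le2$.

*Step 3: $\sigma\ge0$.* The endomorphisms $k_i=\nabla_ih$ are symmetric and trace-free. They satisfy $Pk_i=k_i$ because $P$ is parallel. Apply Lemma 2 to $k_i$ and $k_j$, evaluate on $e_j$, pair with $e_i$, and sum over $i$ and $j$:
$$
\sum_{i,j}\langle k_je_j,k_ie_i\rangle+\sum_{i,j}\langle k_ie_j,k_je_i\rangle=\frac2m\sum_i|k_i|^2 .
$$
In other words,
$$
|\operatorname{div}h|^2+\sigma=\frac2m|\nabla h|^2 .
$$
Since $\operatorname{div}h=0$, we get $\sigma\ge0$ everywhere. This contradicts (4). $\blacksquare$

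## 4. Instability of the other Grassmannians

### The matrix model

Let $G=\mathrm{Sp}(r+s)$ and $K=\mathrm{Sp}(r)\times\mathrm{Sp}(s)$. For quaternionic matrices, write ${}^*$ for the conjugate transpose and $\tau$ for the real part of the trace. Then $\tau(BC)=\tau(CB)$.

Identify $\mathfrak m$ with the quaternionic $s\times r$ matrices, and normalize the metric, by
$$
X\longleftrightarrow\hat X=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix},\qquad\langle X,Y\rangle=\tau(X^*Y).
$$
An element $(p,q)\in K$ acts by $X\mapsto qXp^{-1}$. We have $[\hat Y,\hat X]=\operatorname{diag}(X^*Y-Y^*X,\ XY^*-YX^*)$, so (C) gives
$$
J_XY=XX^*Y+YX^*X-2XY^*X. \tag{5}
$$

Let $(e_i)$ be the orthonormal basis of $\mathfrak m$ consisting of the matrices with exactly one nonzero entry, equal to $1$, $\mathbf i$, $\mathbf j$ or $\mathbf k$. As $\varepsilon$ runs over these four units, every $z\in\mathbb H$ satisfies
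$$
\sum_\varepsilon\bar\varepsilon z\varepsilon=\sum_\varepsilon\varepsilon z\bar\varepsilon=4\operatorname{Re}z,\qquad\sum_\varepsilon\varepsilon\bar z\varepsilon=-2z .
$$
Apply this entry by entry to matrices $B$, $C$, $Z$ of sizes $r\times r$, $s\times s$, $s\times r$. We obtain
$$
\begin{aligned}
\sum_ie_iBe_i^*&=4\tau(B)I_s,&\qquad\sum_ie_i^*Ce_i&=4\tau(C)I_r,\\
\sum_ie_iZ^*e_i&=-2Z,&\sum_ie_i^*Ze_i^*&=-2Z^* .
\end{aligned}\tag{6}
$$
In particular $\sum_ie_ie_i^*=4rI_s$ and $\sum_ie_i^*e_i=4sI_r$. The matrix sums below are all evaluated with (6).

### Two tensors

Let $A=\operatorname{diag}(1,0,\dots,0)$, of size $r+s$. Define matrix-valued functions $a,b,c$ on $G$ by
$$
\gamma^{-1}A\gamma=\begin{pmatrix}a&b^*\\b&c\end{pmatrix}.
$$
Here $a$ and $c$ are Hermitian, of sizes $r$ and $s$. Their trace-free parts are $a_0=a-\frac{\tau(a)}rI_r$ and $c_0=c-\frac{\tau(c)}sI_s$. Define symmetric endomorphisms of $\mathfrak m$ by
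$$
uX=Xa_0,\qquad vX=c_0X .
$$
Replacing $\gamma$ by $\gamma\operatorname{diag}(p,q)$ replaces $a_0$ by $p^{-1}a_0p$ and $c_0$ by $q^{-1}c_0q$. So $u$ and $v$ are $K$-equivariant and define tensor fields on $M$. They are trace-free, since $\operatorname{tr}u=4s\,\tau(a_0)=0$ and $\operatorname{tr}v=4r\,\tau(c_0)=0$.

The blocks of the equation $\partial_X(\gamma^{-1}A\gamma)=[\gamma^{-1}A\gamma,\hat X]$ are
$$
\partial_Xa=b^*X+X^*b,\qquad\partial_Xb=cX-Xa,\qquad\partial_Xc=-bX^*-Xb^* . \tag{7}
$$

**Lemma 3.** *Put $\kappa_t=4t-2-\frac2t$. Then*
$$
\operatorname{div}u=\kappa_rb,\qquad\operatorname{div}v=-\kappa_sb,\qquad\Delta_Eu=-8u,\qquad\Delta_Ev=-8v .
$$

*Proof. Divergence.* By (7), $\partial_X\tau(a)=2\langle b,X\rangle=-\partial_X\tau(c)$. Hence
$$
\begin{aligned}
\operatorname{div}u&=\sum_ie_i\,\partial_{e_i}a_0=\sum_ie_i(b^*e_i+e_i^*b)-\tfrac2rb=\big(-2+4r-\tfrac2r\big)b,\\
\operatorname{div}v&=\sum_i(\partial_{e_i}c_0)\,e_i=-\sum_i(be_i^*+e_ib^*)e_i+\tfrac2sb=-\big(4s-2-\tfrac2s\big)b .
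\end{aligned}
$$

*Rough Laplacian.* Applying (7) twice gives
$$
\begin{aligned}
\sum_i\partial_{e_i}^2a&=\sum_i\big(2e_i^*ce_i-ae_i^*e_i-e_i^*e_ia\big)=8\tau(c)I_r-8s\,a,\\
\sum_i\partial_{e_i}^2c&=\sum_i\big(2e_iae_i^*-ce_ie_i^*-e_ie_i^*c\big)=8\tau(a)I_s-8r\,c .
\end{aligned}
$$
Taking trace-free parts, we get $\nabla^*\nabla u=8s\,u$ and $\nabla^*\nabla v=8r\,v$.

*Curvature term.* By (5),
$$
\begin{aligned}
\sum_ie_i^*(J_Xe_i)&=4|X|^2I_r+(4s+4)X^*X,\\
\sum_i(J_Xe_i)e_i^*&=4|X|^2I_s+(4r+4)XX^* .
\end{aligned}
$$
Since $\tau(a_0)=\tau(c_0)=0$, it follows that
$$
\begin{aligned}
(\mathring Ru)(X,X)&=\sum_i\langle e_ia_0,J_Xe_i\rangle=(4s+4)\,\tau(a_0X^*X)=(4s+4)\,u(X,X),\\
(\mathring Rv)(X,X)&=\sum_i\langle c_0e_i,J_Xe_i\rangle=(4r+4)\,\tau(c_0XX^*)=(4r+4)\,v(X,X).
\end{aligned}
$$
Thus $\Delta_Eu=\big(8s-2(4s+4)\big)u=-8u$, and likewise $\Delta_Ev=-8v$. $\square$

**Proof of part 2 of the Theorem.** Put
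$$
h=\kappa_su+\kappa_rv .
$$
By Lemma 3, $h$ is TT and $\Delta_Eh=-8h$. At $\gamma=1$ we have $c_0=0$, and $a_0\ne0$ because $r\ge2$. Also $\kappa_s>0$ because $s\ge2$. Hence $h\ne0$, and
$$
\int\langle\Delta_Eh,h\rangle=-8\|h\|^2<0.\qquad\blacksquare
$$

**Remarks.**

1. Formulas (5) and (6) give $\lambda=4(r+s+1)$. So $h$ has Lichnerowicz eigenvalue $2\lambda-8=\frac{2(r+s)}{r+s+1}\lambda$. This agrees with the eigenvalue found by harmonic analysis in [10, 16].
2. For $r=1$, formula (5) proves (B) for $\mathbb HP^s$, with $L(X)=X\mathbb H$. Indeed, for a unit vector $X$ it gives $J_X(Xz)=2X(z-\bar z)$, and $J_XY=Y$ whenever $X^*Y=0$.
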